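\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}

\title[A parity proof of the $E(-1)$ genus bound]{A parity proof of the nonorientable genus bound from the $E(-1)$ spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ballinger's theorem that the invariant $t$ of the $E(-1)$ spectral sequence is an even concordance homomorphism which constrains nonorientable surfaces in the four-ball. We prove evenness first and deduce invariance from it.
\end{abstract}

\maketitle

\section{Introduction}

Reduced Khovanov homology is the second page of a spectral sequence $E(-1)$, predicted in \cite{DGR} and constructed in \cite{RasDiff}, whose limit for a knot is one-dimensional. In analogy with the $s$ invariant \cite{RasSlice}, Ballinger defined $t(K)$ to be the homological degree of the surviving class, and obtained the following result.

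\begin{theorem}[{\cite[Theorem 1.1]{Bal}}]\label{main}
Over any field, $t$ is a homomorphism from the smooth concordance group to $2\Z$. Every smooth surface $\Sigma\subset D^4$ with boundary $K$, orientable or not, satisfies
\[
|t(K)+e(\Sigma)/2|\le b_1(\Sigma),
\]
where $e(\Sigma)$ is its normal Euler number.
\end{theorem}

Surfaces are compact and connected. (Closed components can be tubed on without changing $e$ or the mod $2$ first Betti number.) With the signature inequality of \cite{GL}, the theorem bounds the nonorientable four-genus below by $|t+\sigma|/2$, in parallel with the bound from knot Floer homology in \cite{OSS}. It has since been used in \cite{Sato,Cooper}.

The only earlier proof we know is the one in \cite{Bal}. It shows that a filtered complex is invariant up to a weak form of filtered homotopy, using homological perturbation, delooping, and a computation of the morphisms between planar tangles. It then identifies the cobordism maps with those of a Frobenius algebra and applies Kamada's normal form for nonorientable surfaces. Cheng \cite{Cheng} recently gave a small model for such a complex in characteristic two, in order to study its third differential.

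The proof here replaces these steps by parity and dimension counts. The filtration on homology can jump only in even degrees, so it is unchanged if we move generators by at most one filtration degree while respecting parity. This lets us forget the filtration on the crossings of a kink or a bigon, and an unfiltered crossing can simply be erased. The first two Reidemeister moves follow at once, and the third reduces to finding the endomorphisms of one factorization of rank four. Counting dimensions shows that merges are surjective and splits are injective, which is all we need to know about them. A last use of parity replaces Kamada's theorem. We use no result about Khovanov homology, and we assume nothing from \cite{Bal} except the definition of $t$. The additional machinery of \cite{Bal} also gives invariance of the pages of the spectral sequence and further invariants $T_i$, which we do not consider.

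Several ingredients are borrowed, and are proved again below. Excluding a variable, and identifying an unfiltered crossing with a virtual one, go back to Khovanov and Rozansky \cite{KR,KRvirt}. The map in Lemma~\ref{oneband} is Ballinger's, and it uses the homotopy of \cite{HN}. Resolving one crossing of a third Reidemeister move is Kauffman's trick, as used in \cite{BN}. The loop reversals in Proposition~\ref{bands} come from Kotzig's theory of Euler circuits \cite{Kot}. The division of a cobordism into three parts follows \cite{OSS,Bal}.

\section{Preliminaries on factorizations}

Fix a field $k$. Our rings are polynomial rings over $k$, with linear forms in degree $-2$. A \emph{factorization} of $w\in R$ is a graded free $R$-module with an $R$-linear map $d$ of degree $-3$ such that $d^2=w$. Tensor products follow the Koszul sign rule for this degree. For $\ell$ linear and $q$ quadratic, $K(\ell,q)$ has basis $\be,\bff$ in degrees $1,0$, with
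\[
d\be=\ell\,\bff,\qquad d\bff=q\,\be .
\]

Basis elements will also have a \emph{height}, taking finitely many integer values. The span $F^p$ of those of height at least $p$ will be preserved by $d$. For a complex with homology $H$, we write $F^pH$ for the image of $H(F^p)$ in $H$. An \emph{equivalence} is a degree-preserving homotopy equivalence. It is \emph{filtered} if it, an inverse, and the homotopies all preserve every $F^p$.

\begin{lemma}\label{cancel}
Suppose a factorization splits as a graded module into $M=A\oplus dA\oplus N$, with $d$ injective on $A$. Then $M\to M/(A\oplus dA)$ is an equivalence. It is filtered if the map $\eta$ given by $\eta(dz)=z$ for $z\in A$ and $\eta(A\oplus N)=0$ preserves every $F^p$.
\end{lemma}
\begin{proof}
The submodule $A\oplus dA$ is preserved by $d$. The chain map $d\eta+\eta d$ takes values in it and is the identity on it. So $1-d\eta-\eta d$ factors through the quotient and gives a homotopy inverse.
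\end{proof}

\begin{lemma}\label{scalar}
If $\ell_1,\ell_2$ are linearly independent, every self-equivalence $\phi$ of $K(\ell_1,q_1)\otimes K(\ell_2,q_2)$ is a nonzero scalar.
\end{lemma}
\begin{proof}
The part in degree $2$ is $k\,\be\be$, so $\theta=\phi-\lambda$ kills $\be\be$ for some $\lambda\in k$. Applying $\theta$ to $d(\be\be)$ gives $\ell_1\theta(\bff\be)=\ell_2\theta(\be\bff)$. Both $\theta(\bff\be)$ and $\theta(\be\bff)$ lie in $k\,\be\bff\oplus k\,\bff\be$, so both vanish. Applying $\theta$ to $d(\be\bff)$ now gives $\ell_1\theta(\bff\bff)=0$. Thus $\phi=\lambda$. Finally, $\lambda\ne0$: the entries of $d$ have no constant terms, so the identity is not nullhomotopic.
\end{proof}

\section{The complex and its invariance}

We state the definition from \cite{Bal} in a form that does not need a planar embedding. A \emph{graph} is a finite connected graph with four-valent vertices and possibly some loose ends. A single edge with two loose ends is allowed. The half-edges at a vertex can be paired off in three ways, and each vertex is of one of two kinds. A \emph{flat vertex} carries one pairing. A \emph{crossing} carries two different pairings, its $0$- and $1$-resolutions; to resolve it is to make it flat with one of these. The \emph{strands} of a graph follow the given pairing at each flat vertex and the third pairing at each crossing. To \emph{pinch} two points on edges is to identify them to a flat vertex, keeping the strands as they were.

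The ring $R(G)$ has a generator for each oriented edge. Reversing the edge negates the generator, and the four inward generators at each vertex sum to zero. In other words, $R(G)$ is the coordinate ring of the space of flows on $G$. Since $G$ is connected, the inward generators at the loose ends generate a subring
\[
B=k[x_1,\dots,x_r]/(x_1+\dots+x_r).
\]

At a vertex with inward generators $X_1,\dots,X_4$, put
\[
a=X_1+X_2,\qquad b=X_1+X_3,\qquad c=X_1+X_4 .
\]
A flat vertex with pairing $12|34$ is assigned $K(a,bc)$, in height $0$. A crossing with $0$-resolution $12|34$ and $1$-resolution $13|24$ is assigned the factorization with basis $\be_0,\bff_0,\be_1,\bff_1$, in degrees $2,1,0,-1$ and heights $0,0,1,1$, and differential
\begin{equation}\label{crossing}
d\be_0=a\,\bff_0+\bff_1,\quad d\bff_0=bc\,\be_0+c\,\be_1,\quad
d\be_1=-b\,\bff_1,\quad d\bff_1=-ac\,\be_1 .
\end{equation}
This is the cone of the \emph{saddle map}
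\begin{equation}\label{saddle}
s\colon K(a,bc)\to K(-b,-ac),\qquad s\be=\bff,\quad s\bff=c\,\be,
\end{equation}
which anticommutes with the differentials. Other numberings compatible with the pairings give the same factorizations, after changing the signs of some basis elements.

Let $C(G)$ be the tensor product over $R(G)$ of the factorizations at the vertices, with heights added. At each vertex $3abc=\sum X_i^3$, and the terms from internal edges cancel in the sum over vertices. So $C(G)$ is a factorization of
\[
\tfrac13\sum_i x_i^3=\sum_{i<j<l}x_ix_jx_l\in B .
\]
This calculation is made over $\Z$, and the right side is then valid over $k$.

If $G$ has two loose ends, then $B=k[x]$ and $d^2=0$. In this case we put $\bar C(G)=C(G)/xC(G)$ and write $H(G)$ for its homology. A $B$-linear equivalence descends to $\bar C$.

\subsection{Erasing vertices}

\begin{lemma}\label{erase}
Each of the following changes induces a $B$-linear equivalence $C(G)\to C(G')$ that commutes with the saddle maps at the other vertices.
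\begin{enumerate}
\item[(a)] Replace a crossing by the flat vertex with the same strands. The equivalence, its inverse and the homotopies act only on the tensor factor of that crossing.
\item[(b)] Unpinch a flat vertex, provided that the result is connected. This equivalence is filtered.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Lemma~\ref{cancel} to \eqref{crossing} with $A$ spanned by $\be_0$. In the quotient $d\bff_0=c\,\be_1$ and $d\be_1=ab\,\bff_0$, so the quotient is $K(c,ab)$.

(b) Write $C(G)=K(a,bc)\otimes M$. An embedded path in $G'$ between the two pinched points gives a flow on $G$ that has $a=\pm1$ and vanishes at the loose ends. Hence $R(G)=R'[a]$ for a polynomial subring $R'\supset B$. Let $M'$ be the $R'$-span of the basis of $M$, and apply Lemma~\ref{cancel} over $R'$ with $A=\be\otimes M$ and $N=\bff\otimes M'$. We have $A\oplus dA=(\be\otimes M)\oplus(\bff\otimes aM)$, so the quotient is $M/aM=C(G')$. The map $\eta$ sends $\bff\otimes az$ to $\be\otimes z$, so it preserves heights.
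\end{proof}

\begin{cor}\label{homology}
If $G$ has two loose ends and $m$ strands, then $H(G)$ has dimension $2^{m-1}$ and lies in degrees congruent to $m-1$ modulo $2$.
\end{cor}
\begin{proof}
Make every crossing flat, pinch each closed strand once to the open strand, and unpinch all the old vertices. The reduced complex is now a tensor product over $k$ of $m-1$ copies of $K(0,-y^2)$, each over its own ring $k[y]$. Each copy has homology with basis $\be,y\be$, in degrees $1,-1$.
\end{proof}

From now on, a \emph{link diagram} is an ordinary oriented diagram in $S^2$, pinched at any collection of pairs of points that makes it connected, and cut open at a basepoint. Cutting leaves it connected, since each piece has an even number of loose ends. The resolutions are numbered as usual: the oriented one is $0$ at a positive crossing and $1$ at a negative crossing. Let $n_-(D)$ be the number of negative crossings.

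\begin{defn}
For a graph $G$ with two loose ends and one strand, let $\tau(G)$ be the largest $p$ with $F^pH(G)\neq0$. For a knot diagram $D$, let $t(D)=\tau(D)-n_-(D)$.
\end{defn}

This is the invariant of \cite{Bal}, where degree and height are called the internal and filtration gradings. There the pinches are made along dotted arcs in the plane, and flows are written as differences of variables attached to regions. If $x_0,\dots,x_3$ label the regions around a vertex, the substitution $a=x_0-x_2$, $b=x_3-x_1$, $c=x_0-x_1+x_2-x_3$ turns our factorizations into those of \cite[Section 3]{Bal}, up to signs of basis elements.

\subsection{Parity}

Let $D$ be a link diagram with $m$ components. Its complete resolutions form a cube, on which the height $h$ counts $1$-resolutions. Resolving some of the crossings gives a diagram $D_\Phi$ and a subquotient complex $\Phi$ of $\bar C(D)$, which we call a \emph{face}. We say that $\Phi$ \emph{has level $p$} if, for some orientation of $D_\Phi$, the oriented resolution of $D_\Phi$ has height $p$ in the cube of $D$.

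\begin{lemma}\label{parity}
The homology of a face of level $p$ lies in degrees congruent to $m-1+p-n_-(D)$ modulo $2$.
\end{lemma}
\begin{proof}
Let $\pi(\Phi)\in\Z/2$ be the number of resolved crossings plus the number of components of $D_\Phi$. The complex $\Phi$ is $\bar C(D_\Phi)$ with degrees shifted by $\pm1$ for each resolved crossing. By Corollary~\ref{homology}, its homology has parity $\pi(\Phi)-1$.

Giving a crossing its oriented resolution changes both counts by one, so it preserves $\pi$. We may therefore assume that $\Phi$ is a complete resolution of height $p$. For the same reason, the oriented resolution of $D$, which has height $n_-(D)$, has $\pi=m$. Along each edge of the cube the number of circles changes by one, by planarity. Hence $\pi(\Phi)=m+p-n_-(D)$.
\end{proof}

\begin{prop}\label{round}
If $p-n_-(D)$ is odd, then $F^pH(D)=F^{p+1}H(D)$. In particular, $t$ is even.

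Moreover, let $h'$ be a second integer height on the cube, not lowered by $d$, with $|h'-h|\le1$, and let $F'$ be its filtration. If each $F'^p/F'^{p+1}$ is an iterated extension of faces of level $p$, then $F'^pH(D)=F^pH(D)$ for every $p$.
\end{prop}
\begin{proof}
Let $p-n_-(D)$ be odd. By Lemma~\ref{parity}, $F'^p/F'^{p+1}$ has no homology in degrees of parity $m-1$. So a cycle in $F'^p$ of such a degree is homologous to one in $F'^{p+1}$. All of $H=H(D)$ has this parity, so $F'^pH=F'^{p+1}H$. Taking $h'=h$, with complete resolutions as the faces, gives the first claim.

For $p-n_-(D)$ even we now have $F^pH\subset F'^{p-1}H=F'^pH$, and likewise $F'^pH\subset F^pH$. The equality for the remaining $p$ follows from that for $p+1$.
\end{proof}

\subsection{Reidemeister moves}

\begin{prop}\label{invariance}
The numbers $r_p(D)=\dim F^{p+n_-(D)}H(D)$ depend only on the oriented link and on the component carrying the basepoint. In particular, $t$ is a knot invariant.
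\end{prop}
\begin{proof}
To compare two collections of pinches, make both and use Lemma~\ref{erase}(b). Diagrams of a link based on the same component are related by Reidemeister moves away from the basepoint, since a strand about to pass the basepoint can go the other way around $S^2$ instead. We consider such a move, with all pinches outside its disc.

\emph{The first and second moves.} Suppose $D'$ has one or two new crossings, of which $j$ are negative. For a kink $j$ is $0$ or $1$, and for a bigon $j=1$. In both cases $j$ does not depend on how the strands in the disc are oriented. On the cube of $D'$, let $h'$ be $j$ plus the number of $1$-resolutions at the old crossings. Then $|h'-h|\le1$, and each face obtained by resolving all the old crossings has level $h'$. By Proposition~\ref{round}, we may compute $r_p(D')$ using $h'$. As $h'$ ignores the new crossings, Lemma~\ref{erase} erases them by filtered equivalences. What remains is $\bar C(D)$ with heights raised by $j=n_-(D')-n_-(D)$.

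\emph{The third move.} It is enough to let $D$ and $D'$ contain the braids
\[
T=\sigma_1\sigma_2\,\underline{\sigma_1},\qquad T'=\underline{\sigma_2}\,\sigma_1\sigma_2,
\]
with any orientation, where the $0$-resolution of $\sigma_i$ is the identity braid. The mirror move follows from this one and second moves. Note that $n_-(D)=n_-(D')$. Let $v$ be the underlined crossing, and let $T_i,T_i'$ be obtained by giving $v$ its $i$-resolution. Then $C(T)$ and $C(T')$ are the cones of saddle maps
\[
s\colon C(T_0)\to C(T_1),\qquad s'\colon C(T_0')\to C(T_1').
\]
Their sources occupy heights $0,1,2$ and their targets occupy heights $1,2,3$.

Define $h'$ by putting the whole of each target in height $2$, and leaving the contribution of the outside crossings unchanged. This height is not lowered by $d$, and $|h'-h|\le 1$. The two crossings of $T_1$, and those of $T_1'$, form the bigon of a second move. So when $v$ has its $1$-resolution and the outside crossings are resolved, the resulting square face has level $h'$. Each $F'^p/F'^{p+1}$ has a sum of such squares as a subcomplex, with quotient a sum of complete resolutions of height $p$. By Proposition~\ref{round}, we may again compute with $h'$.

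Make the two crossings other than $v$ flat. Then $T$ and $T'$ are each obtained by two pinches from the same object, namely the crossing $v$ and a disjoint arc. Comparing both with the graph that has all four pinches, Lemma~\ref{erase} gives unfiltered $B$-linear equivalences
\[
\phi_i\colon C(T_i)\to C(T_i')\quad(i=0,1),\qquad \phi_1s\simeq s'\phi_0 .
\]
On the other hand, unpinching $v$ turns both $T_0$ and $T_0'$ into $Q=\sigma_1\sigma_2$. This gives a filtered equivalence $\psi\colon C(T_0)\to C(T_0')$. The graph $Q$ is a tree, so $R(Q)=B$. By Lemma~\ref{erase}(a), $C(Q)$ is equivalent to a product $K(\ell_1,q_1)\otimes K(\ell_2,q_2)$. Here $\ell_i$ is, up to sign, the sum of the two end variables of the strand that meets only the $i$th crossing, so $\ell_1,\ell_2$ are independent. Lemma~\ref{scalar} shows that $\psi\simeq\lambda\phi_0$ for some $\lambda\in k^\times$.

Thus $\lambda\phi_1s\simeq s'\psi$, and a homotopy $\kappa$ between these maps gives a chain map
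\[
\begin{pmatrix}\psi&0\\ \kappa&\lambda\phi_1\end{pmatrix}\colon C(T)\to C(T').
\]
It is filtered for $h'$, because $\psi$ is filtered and the bottom row lands in the top height. A flow on $D$ is a flow on $T$ together with a flow outside that agrees with it at the ends. So $\bar C(D)=C(T)\otimes_B M$ and $\bar C(D')=C(T')\otimes_B M$ for the same filtered $M$. Our map therefore induces a filtered map $H(D)\to H(D')$, which is bijective by the five lemma. Hence $r_p(D)\le r_p(D')$, and exchanging $T$ and $T'$ gives equality.
\end{proof}

\section{Band moves}

All graphs in this section have two loose ends. We regard these as joined at the basepoint, so that every strand is a circle.

\subsection{Merges and splits}

\begin{lemma}\label{merge}
Suppose two different strands of $G$ meet at a flat vertex, and $G'$ is obtained by changing the pairing there. Then there are a surjection $H(G)\to H(G')$ and an injection $H(G')\to H(G)$, both filtered.
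\end{lemma}
\begin{proof}
Use the saddle maps in the two directions, which preserve heights. The cone of either one is $\bar C(G'')$, where $G''$ has a crossing at this vertex whose strands follow the third pairing. Both $G'$ and $G''$ have one strand fewer than $G$. By Corollary~\ref{homology}, the homologies of $G,G',G''$ have dimensions $2n,n,n$ for some $n$. If the saddle map has rank $\rho$ on homology, the long exact sequence gives $n=2n+n-2\rho$. So $\rho=n$.
\end{proof}

\subsection{Bands between knots}

\begin{lemma}\label{oneband}
If $G$ and $G'$ each have one strand and differ in the pairing at one flat vertex $v$, then $|\tau(G)-\tau(G')|\le1$.
\end{lemma}
\begin{proof}
For each other vertex $u$ we define a linear form $\ell_u$ and an odd operator $\eta_u$ on its tensor factor, using the notation at $u$. If $u$ is flat, let $\ell_u=a$ and $\eta_u\bff=\be$. If $u$ is a crossing, let $\ell_u=c$, $\eta_u\be_1=\bff_0$ and $\eta_u\bff_1=c\,\be_0$. The other basis elements go to zero. In both cases $d\eta_u+\eta_ud=\ell_u$ and $\eta_u^2=0$, and $\eta_u$ lowers height by at most one. The edge variable along a strand changes by $\pm\ell_u$ each time the strand passes through $u$.

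Removing $v$ cuts the strand into two arcs. They pair the half-edges at $v$ differently from both $G$ and $G'$, since otherwise one of these graphs would have two strands. Number the half-edges so that the arc through the basepoint joins $1$ to $4$, and so that $G$ and $G'$ have the pairings $12|34$ and $13|24$. From now on $a,b,c$ refer to $v$. In $\bar C$ the edge variable vanishes at the basepoint, so following this arc gives
\[
a+b=X_1-X_4=\sum_{u\ne v}\lambda_u\ell_u,\qquad \lambda_u\in k .
\]
Put $\eta=\sum\lambda_u\eta_u$, and let $\partial$ be the sum of the differentials away from $v$. Odd operators on different factors anticommute, so $\partial\eta+\eta\partial=a+b$ and $\eta^2=0$.

View the differentials $d$ of $K(a,bc)$ and $d'$ of $K(-b,-ac)$ as operators on the same module. The map $s$ of \eqref{saddle} satisfies $d-d'=(a+b)s$ and $d's+sd=0$. Therefore
\begin{multline*}
(d'+\partial)(1-s\eta)-(1-s\eta)(d+\partial)\\
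=(d'-d)-(d's+sd)\eta+s(\partial\eta+\eta\partial)=0 .
\end{multline*}
So $1-s\eta\colon\bar C(G)\to\bar C(G')$ is a chain map, with inverse $1+s\eta$. Both maps lower height by at most one.
\end{proof}

A \emph{band} in a link diagram is a flat vertex at which two arcs touch in the plane. The band move replaces its pairing by the other planar pairing.

\begin{prop}\label{bands}
If knot diagrams $D$ and $D'$ differ by the moves at $n$ bands, then $|\tau(D)-\tau(D')|\le n$.
\end{prop}
\begin{proof}
We use induction on $n$. If one of the moves turns $D$ into a knot, make it and apply Lemma~\ref{oneband}. Otherwise each of the moves splits $D$ in two. Pick one of the bands, $u$. The two components it produces meet at another band $v$, since $D'$ is a knot. So the strand of $D$ reads cyclically as $u\alpha v\beta u\gamma v\delta$, where $\alpha,\beta,\gamma,\delta$ are arcs. Reversing a loop based at a vertex changes the pairing at that vertex only. Doing so at $u$, then $v$, then $u$, and writing a bar for a reversed arc, we get
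\[
u\alpha v\beta u\gamma v\delta\ \to\
u\bar\beta v\bar\alpha u\gamma v\delta\ \to\
u\bar\beta v\bar\gamma u\alpha v\delta\ \to\
u\gamma v\beta u\alpha v\delta .
\]
The last word describes the diagram $D''$ obtained by the band moves at $u$ and $v$, which is therefore a knot. Lemma~\ref{oneband} does not require planarity, so $|\tau(D)-\tau(D'')|\le3$. All four arcs have their original orientations in $D''$, so $n_-(D'')=n_-(D)$. The difference is thus even by Proposition~\ref{round}, and hence at most $2$. Now apply the inductive hypothesis to $D''$ and $D'$.
\end{proof}

\section{Properties of $t$}

\begin{prop}\label{sum}
We have $t(K\#K')=t(K)+t(K')$. If $D$ is a diagram of the split union of $K$ and an unlink, based on $K$, and $j=t(K)+n_-(D)$, then $F^jH(D)=H(D)$ and $F^{j+1}H(D)=0$.
\end{prop}
\begin{proof}
Joining two cut diagrams end to end gives a diagram of their connected sum, whose reduced complex is the tensor product over $k$ of their reduced complexes. A finitely filtered complex $M$ over a field has filtered chain maps $H(M)\to M\to H(M)$ inducing the identity. For the first, lift a basis adapted to the filtration. For the second, choose a complement to the cycles that is compatible with the filtration. Tensoring these maps shows that the K\"unneth isomorphism and its inverse are filtered. This proves additivity.

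The split union is the connected sum of $K$ with a larger unlink. That unlink has a crossingless diagram, whose complex lies entirely in height $0$. So the second claim holds for one diagram, and by Proposition~\ref{invariance} it holds for all.
\end{proof}

We recall two standard facts about a cobordism $\Sigma\subset S^3\times[0,1]$ without closed components. First, a nowhere zero normal vector field on $\Sigma$ frames each boundary circle. If $f_i$ is the sum of these framings in $S^3\times\{i\}$, then $e(\Sigma)=f_0-f_1$. This number is additive under stacking, and it vanishes for isotopies, births, deaths and knot concordances. The sign is that of \cite{GL,Bal}: the M\"obius band bounded by the right-handed trefoil has $e=-6$. Second, $\Sigma$ can be isotoped so that all its minima come first, all its saddles occur together along disjoint bands, and all its maxima come last. This is the usual reordering of critical points, which is the starting point of \cite{KSS,Kam}.

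\begin{prop}\label{cobordism}
If $\Sigma$ is a connected cobordism from a knot $K_0$ to a knot $K_1$, then
\[
|t(K_1)-t(K_0)+e(\Sigma)/2|\le-\chi(\Sigma).
\]
\end{prop}
\begin{proof}
Order the critical points as above, with $m_0$ minima and $m_1$ maxima. There are $m_0+m_1-\chi(\Sigma)$ bands. They turn a link $L_0$ into a link $L_1$, where $L_i$ is the split union of $K_i$ and an unlink with $m_i$ components. Shrink the bands and lay them flat in the projection plane. We obtain diagrams $D_0,D_1$ of $L_0,L_1$ that differ by band moves. Their common underlying graph is connected because $\Sigma$ is. Base $D_i$ on $K_i$.

The projection direction gives a nowhere zero normal field on the part of $\Sigma$ between $L_0$ and $L_1$, and it induces the blackboard framings. All linking numbers in $L_i$ vanish, so these framings sum to the writhe of $D_i$. The two diagrams have the same number of crossings, and therefore
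\begin{equation}\label{euler}
e(\Sigma)=\operatorname{wr}(D_0)-\operatorname{wr}(D_1)=2n_-(D_1)-2n_-(D_0).
\end{equation}

Choose $m_0$ bands that merge $D_0$ into a knot diagram $D_0'$. The other bands turn $D_1$ into the knot $D_0'$, so they connect all the components of $D_1$. Choose $m_1$ of them that merge $D_1$ into a knot diagram $D_1'$. Lemma~\ref{merge} gives a filtered surjection $H(D_i)\to H(D_i')$ and a filtered injection $H(D_i')\to H(D_i)$. By Proposition~\ref{sum}, these force
\[
\tau(D_i')=t(K_i)+n_-(D_i).
\]
By Proposition~\ref{invariance}, we may give $D_0'$ and $D_1'$ the same basepoint. They then differ only at the remaining $-\chi(\Sigma)$ bands, so Proposition~\ref{bands} and \eqref{euler} give the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{round}, \ref{invariance} and~\ref{sum}, $t$ is an even, additive knot invariant. A concordance has $e=\chi=0$, so Proposition~\ref{cobordism} shows that $t$ is a concordance invariant, and hence a homomorphism. Given $\Sigma\subset D^4$ with boundary $K$, remove a small ball centered on $\Sigma$. This leaves a cobordism from the unknot to $K$ with normal Euler number $e(\Sigma)$ and Euler characteristic $-b_1(\Sigma)$. The unknot has $t=0$, so Proposition~\ref{cobordism} gives the bound.
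\end{proof}

\end{document}
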